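\documentclass[11pt,letterpaper]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=420pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\CA}{\mathrm{CA}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Cluster Adjacent Polylogarithms and Beraha Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the polylogarithmic symbols which satisfy the cluster adjacency condition of Drummond, Foster, and G\"urdo\u{g}an, for the cluster algebras of type $A$ in every rank and every weight. The answer is given by an explicit continued fraction, and the proof uses a Koszul algebra built from noncrossing partitions. It follows that on $\mathfrak{M}_{0,n}$ adjacency lowers the exponential growth rate of the space of symbols from $n-2$ to $1+2\cos\frac{2\pi}{n+1}$.
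\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Polylogarithms on $\mathfrak{M}_{0,n}$ and their symbols}

Let $\mathfrak{M}_{0,n}$ be the moduli space of $n\geq 3$ distinct points $x_1,\dots,x_n$ on $\mathbb{P}^1$. A polylogarithm on $\mathfrak{M}_{0,n}$ is an iterated integral of logarithmic forms. Up to constants of integration, it is determined by a tensor called its symbol.

Let $V$ be the $\Q$-vector space whose basis consists of the Pl\"ucker coordinates $\Delta_{ij}$, $1\leq i<j\leq n$, of $\mathrm{Gr}(2,n)$. We write its elements multiplicatively. Let $V^0\subset V$ be the subspace of monomials of degree zero in each of the $n$ indices. The linear map $\omega\colon\Delta_{ij}\mapsto d\log(x_i-x_j)$ sends $V^0$ to forms on $\mathfrak{M}_{0,n}$. A \emph{symbol} of weight $w$ is a tensor
\begin{equation}\label{FormulaSymbol}
\sum m_{i_1j_1,\dots,i_wj_w}\,\Delta_{i_1j_1}\otimes\dots\otimes\Delta_{i_wj_w}\in (V^0)^{\otimes w}\subset V^{\otimes w}.
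\end{equation}
It is \emph{integrable} if the map $u\otimes v\mapsto\omega(u)\wedge\omega(v)$, applied to any two consecutive factors, annihilates it. The integrable symbols are exactly the symbols of polylogarithms. Their dimensions have the generating function
\begin{equation}\label{FormulaAllSymbols}
\frac{1}{(1-2t)(1-3t)\cdots(1-(n-2)t)},
\end{equation}
and explicit bases are known, see \cite{Bro09} and \cite{PSSV15}.

\subsection{Cluster adjacency}

The $\Delta_{ij}$ are the variables of a cluster algebra of type $A_{n-3}$. Draw $\Delta_{ij}$ as the chord $ij$ of a convex $n$-gon, so that clusters become triangulations. The symbol (\ref{FormulaSymbol}) is \emph{cluster adjacent} if, in every word with a nonzero coefficient, any two consecutive letters belong to a common cluster. In other words, consecutive chords do not cross. We denote the space of integrable cluster adjacent symbols of weight $w$ by $\CA_w(n)$, and put
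\[
H_n(t)=\sum_{w\geq 0}\dim\CA_w(n)\,t^w.
\]

For instance, if $n=4$ then $V^0$ has the basis
\[
x=\frac{\Delta_{12}\Delta_{34}}{\Delta_{14}\Delta_{23}},\qquad 1+x=\frac{\Delta_{13}\Delta_{24}}{\Delta_{14}\Delta_{23}}.
\]
All words in these two letters are integrable, and adjacency forbids $1+x$ to occur twice in a row. So the dimensions are Fibonacci numbers. For $n\geq5$ integrability is a nontrivial condition, and the problem is no longer one of counting words.

Drummond, Foster, and G\"urdo\u{g}an found cluster adjacency in scattering amplitudes \cite{DFG18}. They defined the spaces of cluster adjacent polylogarithms in \cite[\S4]{DFG19} and examined them in low weights. Adjacency is now one of the main constraints in the amplitude bootstrap, where six particles correspond to $n=6$ \cite{CH20}. Type $A$ adjacency of arbitrarily large rank occurs for cosmological wavefunctions \cite{PSSVW26}, \cite{CFLPZ26}. In the bootstrap the spaces are constructed one weight at a time by linear algebra, and it is a basic problem to know how large they are. To our knowledge, neither $H_n(t)$ nor the growth rate of its coefficients was known for any $n\geq 5$.

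The closest result valid in all weights is due to Matveiakin and Rudenko \cite{MR22}. They impose the stronger condition that \emph{all} letters of a word lie in one cluster, and classify such symbols modulo products. Their space has dimension less than $2^{n-1}$ in every weight $w\geq2$, whereas $\CA_w(n)$ grows exponentially with $w$.

\subsection{Cluster adjacent symbols are counted by a continued fraction}

Put $Q=1+t^{-1}$ and $\delta=\sqrt{Q}$. Define quantum integers by $[0]=0$, $[1]=1$, and $[k+1]=\delta[k]-[k-1]$. For $h\geq1$ let
\[
a_h=\frac{\bigl[\lceil h/2\rceil\bigr]^4}{t\,\delta\,[h]\,[h+1]}\in\Q(t).
\]

\begin{theorem}\label{TheoremMain}
For every $n\geq3$, the series $H_n(t)/(1-t^2)$ is the coefficient of $z^n$ in
\[
\cfrac{1}{1-\cfrac{a_1z}{1-\cfrac{a_2z}{1-\cfrac{a_3z}{1-\cdots}}}}.
\]
Equivalently,
\begin{equation}\label{FormulaDyck}
H_n(t)=(1-t^2)\sum_{D}\ \prod_{h\geq1}a_h^{\,u_h(D)},
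\end{equation}
where $D$ runs over Dyck paths with $2n$ steps, and $u_h(D)$ is the number of steps of $D$ from height $h-1$ to height $h$.
\end{theorem}

With $p=1-t-t^2$ and $q=1-2t-t^2+t^3$, the weights $a_1,\dots,a_6$ are
\[
\frac{1}{1+t},\quad\frac{t}{1+t},\quad\frac{1+t}{1-t},\quad\frac{t(1+t)}{(1-t)p},\quad\frac{1}{(1+t)(1-2t)p},\quad\frac{t}{(1+t)(1-2t)q}.
\]
We recover $H_4=(1+t)/p$, and in types $A_2$ and $A_3$ we obtain
\begin{align*}
H_5&=\frac{1+2t}{(1-2t)p}=1+5t+14t^2+35t^3+81t^4+180t^5+\cdots,\\
H_6&=\frac{(1+t)(1+3t-2t^2)}{(1-2t)pq}=1+9t+40t^2+140t^3+432t^4+1233t^5+\cdots.
\end{align*}

Theorem \ref{TheoremMain} comes from a relation between polylogarithms and graph colorings. Let $\Pi_n$ be the lattice of partitions of $\{1,\dots,n\}$, ordered by refinement. We write $|\sigma|$ for the number of blocks of $\sigma$, and $\zero$ for the partition into singletons. Let $\NC_n\subseteq\Pi_n$ consist of the noncrossing partitions, that is, those whose blocks have disjoint convex hulls in the $n$-gon. Joins $\sigma\vee\tau$ are always taken in $\Pi_n$. Tutte's \emph{matrix of chromatic joins} \cite{Tut93} is
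\[
G_n=\bigl(Q^{|\sigma\vee\tau|}\bigr)_{\sigma,\tau\in\NC_n}.
\]

\begin{theorem}\label{TheoremTutte}
For $n\geq3$ we have $H_n(t)=(1-t^2)\,t^{-n}\,(G_n^{-1})_{\zero\zero}$.
\end{theorem}

In \S\ref{SectionKoszul} we construct a finite-dimensional algebra whose matrix of Hilbert series is $G_n$, up to normalization, and prove that it is Koszul. In \S\ref{SectionLoops} we find the dual of $\CA_\bullet(n)$ in its Koszul dual algebra. In \S\ref{SectionInverse} we compute the required entry of $G_n^{-1}$.

Several ingredients have precedents. Our induction forgets a vertex or collides two neighboring vertices, operations which are also used in \cite[\S3]{MR22}. Brundan and Stroppel \cite{BS10} proved Koszulity of other diagram algebras by means of functors attached to cups, and our functors play the same role. The resulting exact sequences lift the recursion of Brannan and Collins \cite{BC18} for the inverse of the Temperley--Lieb Gram matrix. Finally, the quiver in \S\ref{SectionLoops} is a projective variant of the quiver of a hyperplane arrangement studied by Khoroshkin, Schechtman, and Varchenko \cite{KS98}, \cite{KV06}.

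\subsection{Application: the growth rate}

By (\ref{FormulaAllSymbols}), the number of independent integrable symbols of weight $w$ has order $(n-2)^w$. Adjacency brings the growth rate below $3$, however large $n$ is.

\begin{theorem}\label{TheoremGrowth}
For every $n\geq4$ there is a constant $C_n>0$ such that, as $w\to\infty$,
\[
\dim\CA_w(n)\sim C_n\lambda_n^w,\qquad\text{where}\quad\lambda_n=1+2\cos\frac{2\pi}{n+1}.
\]
\end{theorem}

The numbers $\lambda_n+1=4\cos^2\frac{\pi}{n+1}$ are the Beraha numbers, known from the theory of chromatic polynomials. For six particles $\lambda_6=2.2469\ldots$, compared with the rate $4$ without adjacency. Amplitudes also satisfy a restriction on the first letter of each word. For the subspace cut out by that restriction our theorems give only an upper bound, and we do not determine its dimension.

\section{A Koszul algebra of noncrossing partitions}\label{SectionKoszul}

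\subsection{Definition of the algebra}

In this section $n\geq1$, and $(\cP_n)$ stands for either of the families $(\Pi_n)$ and $(\NC_n)$. Put
\[
R=\Q[y_1,\dots,y_n]/(y_1^2,\dots,y_{n-1}^2,\,y_n),\qquad \deg y_i=2.
\]
For $\sigma\in\Pi_n$, let $R_\sigma$ be the quotient of $R$ by all differences $y_i-y_j$ with $i$ and $j$ in the same block of $\sigma$. Thus each block $b$ has a variable $y_b$ with $y_b^2=0$, and $y_b=0$ if $n\in b$. We grade the $R$-module $R_\sigma$ by placing $1$ in degree $-|\sigma|$. One may think of $R_\sigma$ as the cohomology of the diagonal defined by $\sigma$ in $(\mathbb{P}^1)^{n-1}\times\{\infty\}$.

Suppose that $\tau\leq\pi$. Choose a forest whose vertices are the blocks of $\tau$ and whose components correspond to the blocks of $\pi$. Let $g_{\tau\pi}\in R_\tau$ be the product of $y_a+y_b$ over its edges $ab$. It does not depend on the forest, because a tree with $k$ vertices contributes the elementary symmetric polynomial of degree $k-1$ in its variables.

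\begin{lemma}\label{LemmaHom}
The $R_{\sigma\vee\tau}$-module $\Hom_R(R_\sigma,R_\tau)$ is free of rank one. It is generated by the map $f_{\sigma\tau}\colon1\mapsto g_{\tau,\sigma\vee\tau}$, which has degree
\[
d(\sigma,\tau)=|\sigma|+|\tau|-2|\sigma\vee\tau|.
\]
\end{lemma}

\begin{proof}
This module is the annihilator in $R_\tau$ of the kernel of $R_\tau\to R_{\sigma\vee\tau}$. For distinct blocks $a,b$ of $\tau$, the annihilator of $y_a-y_b$ is generated by $y_a+y_b$ and is isomorphic to $R_\tau/(y_a-y_b)$. This is also true if one of the blocks contains $n$. Apply this to the edges of a forest, one at a time.
\end{proof}

We define
\[
E=E(\cP_n)=\bigoplus_{\sigma,\tau\in\cP_n}\Hom_R(R_\sigma,R_\tau).
\]
This is a finite-dimensional, nonnegatively graded algebra. Its degree zero part $E_0$ is spanned by the identity maps $e_\sigma$. Its degree one part has the basis $f_{\sigma\tau}$, where one of $\sigma,\tau$ is obtained from the other by merging two blocks. We call such partitions \emph{neighbors}.

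All $E$-modules will be graded right modules, and $M\sh{k}$ denotes $M$ with degrees raised by $k$. For an $R$-module $L$ put
\[
P(L)=\bigoplus_{\rho\in\cP_n}\Hom_R(R_\rho,L).
\]
The functor $P$ is an equivalence from finite sums of shifts of the modules $R_\sigma$, $\sigma\in\cP_n$, to finitely generated projective $E$-modules. Let $S_\sigma$ be the one-dimensional quotient of $P(R_\sigma)$. A projective resolution is \emph{linear} if its $k$-th term is generated in degree $k$. The algebra $E$ is \emph{Koszul} if every $S_\sigma$ has a linear resolution.

\subsection{Adding a vertex}\label{SectionAdding}

Fix $i<n$ and identify $\{1,\dots,n\}\setminus\{i\}$ with $\{1,\dots,n-1\}$, preserving the order. Primes denote objects attached to this smaller set. For $\sigma'\in\cP_{n-1}$, define $\alpha\sigma'\in\cP_n$ by adding the singleton $\{i\}$. Define $\beta\sigma'\in\cP_n$ by adding $i$ to the block which contains $i+1$.

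Both operations come from functors on $R'$-modules. Let $\alpha L=L\otimes\Q[y_i]/(y_i^2)$, with degrees lowered by one. Let $\beta L$ be $L$ with $y_i$ acting as $y_{i+1}$. Then $\alpha R'_{\sigma'}=R_{\alpha\sigma'}$ and $\beta R'_{\sigma'}=R_{\beta\sigma'}$.

Fix $\tau'\in\cP_{n-1}$. Let $\mathcal U\subseteq\cP_n$ consist of the partitions obtained by adding $i$ to some block of $\tau'$. Let $\mathcal D\subseteq\cP_n$ consist of those obtained from $\beta\tau'$ by splitting one block in two so as to separate $i$ from $i+1$. Note that $\beta\tau'\in\mathcal U$ and $\alpha\tau'\in\mathcal D$.

\begin{lemma}\label{LemmaSequences}
Suppose that the $E'$-module $S_{\tau'}$ has a linear resolution $P'(K_\bullet)$. Then $P(\alpha K_\bullet)$ and $P(\beta K_\bullet)$ are linear resolutions of $E$-modules $N_\alpha$ and $N_\beta$. There are submodules $I\subseteq J\subset N_\alpha$ and exact sequences
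\begin{gather}
0\lra\bigoplus_{\rho\in\mathcal D}S_\rho\sh1\lra N_\beta\lra S_{\beta\tau'}\lra0,\label{SeqBeta}\\
0\lra J\lra N_\alpha\lra S_{\alpha\tau'}\lra0,\label{SeqAlpha}\\
0\lra I\lra J\lra\bigoplus_{\rho\in\mathcal U\setminus\{\beta\tau'\}}S_\rho\sh1\lra0,\label{SeqJ}\\
0\lra\bigoplus_{\rho\in\mathcal D\setminus\{\alpha\tau'\}}S_\rho\sh2\lra N_\beta\sh1\lra I\lra0.\label{SeqI}
\end{gather}
\end{lemma}

\begin{proof}
Let $\rho\in\cP_n$. Up to a shift of grading, we have isomorphisms natural in $L$:
\begin{align*}
\Hom_R(R_\rho,\alpha L)&\cong\Hom_{R'}(R_\rho,L),\\
\Hom_R(R_\rho,\beta L)&\cong\Hom_{R'}\bigl(R_\rho/(y_i-y_{i+1}),L\bigr).
\end{align*}
The first one holds because $\alpha L\cong\Hom_{R'}(R,L)$. As an $R'$-module, $R_\rho$ is a sum of two copies of $R'_{\rho\setminus i}$ if $\{i\}$ is a block of $\rho$, and is one copy otherwise. Next, $R_\rho/(y_i-y_{i+1})=R'_{\bar\rho}$, where $\bar\rho$ is obtained from $\rho$ by merging the blocks of $i$ and $i+1$ and deleting $i$. Both $\rho\setminus i$ and $\bar\rho$ belong to $\cP_{n-1}$. For $\bar\rho$ in the noncrossing case, this uses that $i$ and $i+1$ are joined by a side of the polygon.

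The complex $\Hom_{R'}(R'_{\sigma'},K_\bullet)$ is exact for $\sigma'\in\cP_{n-1}\setminus\{\tau'\}$. For $\sigma'=\tau'$ its homology is spanned by the identity of $K_0=R'_{\tau'}$. Hence the linear complexes $P(\alpha K_\bullet)$ and $P(\beta K_\bullet)$ are resolutions, and the modules which they resolve have the following bases:
\[
\begin{array}{c|ccc}
&\text{degree }0&\text{degree }1&\text{degree }2\\ \hline
N_\beta&e_{\beta\tau'}&f_{\rho,\beta\tau'}\quad(\rho\in\mathcal D)&\\
N_\alpha&e_{\alpha\tau'}&f_{\rho,\alpha\tau'}\quad(\rho\in\mathcal U)&y_ie_{\alpha\tau'}.
\end{array}
\]
Moreover, $y_je_{\alpha\tau'}=0$ in $N_\alpha$ for $j\neq i$, since multiplication by $y_j$ on $K_0$ factors through $K_1$. This gives (\ref{SeqBeta}) and (\ref{SeqAlpha}), where $J$ is the part of $N_\alpha$ of positive degree.

Multiplication by $y_i+y_{i+1}$ is a natural $R$-linear map $\beta L\to\alpha L$ of degree one. It induces a map $N_\beta\sh1\to N_\alpha$ such that
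\[
e_{\beta\tau'}\longmapsto f_{\beta\tau',\alpha\tau'},\qquad f_{\alpha\tau',\beta\tau'}\longmapsto(y_i+y_{i+1})e_{\alpha\tau'}=y_ie_{\alpha\tau'}.
\]
The other basis vectors go to zero, because $N_\alpha e_\rho$ vanishes in degree two for $\rho\neq\alpha\tau'$. Taking $I$ to be the image, we get (\ref{SeqJ}) and (\ref{SeqI}).
\end{proof}

\begin{lemma}\label{LemmaInterval}
For $n\geq2$, every $\tau\in\NC_n$ equals $\alpha\tau'$ or $\beta\tau'$ for some $i<n$ and some $\tau'\in\NC_{n-1}$.
\end{lemma}

\begin{proof}
This is clear if $\tau$ has one block. Otherwise, among the blocks $b$ not containing $n$, choose one which minimizes $\max b-\min b$. It is an interval, since any block meeting a gap of $b$ would be contained in that gap. So $b$ is a singleton or contains two consecutive numbers.
\end{proof}

\subsection{The Koszul property}

\begin{proposition}\label{PropositionKoszul}
The algebras $E(\NC_n)$ and $E(\Pi_n)$ are Koszul.
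\end{proposition}

\begin{proof}
We use induction on $n$, starting from $E=\Q$ for $n=1$. For an $E$-module $M$, let $r_k(M)$ be the largest $j$ such that $\Ext^k(M,E_0\sh j)\neq0$ in the category of graded modules. We put $r_k(M)=-\infty$ if there is no such $j$. This is the largest degree of a generator of the $k$-th term of the minimal resolution of $M$. For $M=S_\tau$ all these generators have degree at least $k$, so we must show that $r_k(S_\tau)\leq k$. We do so for all $\tau$ at once by induction on $k$, the case $k=0$ being clear.

Permutations of $1,\dots,n-1$ act on $E(\Pi_n)$, and every orbit of partitions contains a noncrossing one. So in both cases Lemma \ref{LemmaInterval} lets us assume that $\tau=\beta\tau'$ or $\tau=\alpha\tau'$. Lemma \ref{LemmaSequences} applies by the induction on $n$.

If $\tau=\beta\tau'$, then (\ref{SeqBeta}) gives
\[
r_k(S_\tau)\leq\max\bigl\{r_k(N_\beta),\ \max\nolimits_\rho r_{k-1}(S_\rho)+1\bigr\}\leq k.
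\]
Let $\tau=\alpha\tau'$. By (\ref{SeqI}),
\[
r_{k-1}(I)\leq\max\bigl\{r_{k-1}(N_\beta)+1,\ \max\nolimits_\rho r_{k-2}(S_\rho)+2\bigr\}\leq k.
\]
Then $r_{k-1}(J)\leq k$ by (\ref{SeqJ}), and $r_k(S_\tau)\leq\max\{r_k(N_\alpha),r_{k-1}(J)\}\leq k$ by (\ref{SeqAlpha}).
\end{proof}

\section{Cluster adjacent symbols and the Koszul dual algebra}\label{SectionLoops}

\subsection{The algebra dual to the space of symbols}

Let $n\geq3$. Let $T_n$ be the graded algebra generated by elements $X_{ij}=X_{ji}$ of degree one, for $1\leq i\neq j\leq n$, with the relations
\begin{gather}
[X_{ij},X_{kl}]=0,\qquad[X_{ij},X_{ik}+X_{jk}]=0\qquad\text{for distinct indices},\label{FormulaBraid}\\
\sum_{j\neq i}X_{ij}=0\qquad\text{for }i<n.\label{FormulaLinear}
\end{gather}
Relations (\ref{FormulaLinear}) eliminate the generators $X_{in}$. After this substitution, the relations (\ref{FormulaBraid}) which involve the index $n$ follow from the others. So $T_n$ is the enveloping algebra of the infinitesimal pure braid Lie algebra on $n-1$ strands. By Kohno \cite{Koh85}, its Hilbert series is
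\begin{equation}\label{FormulaKohno}
\prod_{k=1}^{n-2}\frac1{1-kt}.
\end{equation}
The element $c=\sum_{i<j<n}X_{ij}=-\frac12\sum_{j<n}X_{jn}$ is central. Define
\[
B_n=T_n\big/\bigl(X_{ij}X_{kl}:\text{ the chords $ij$ and $kl$ cross}\bigr).
\]

\begin{lemma}\label{LemmaDual}
The space $\CA_w(n)$ is dual to the degree $w$ part of $B_n/(c)$.
\end{lemma}

\begin{proof}
View the $X_{ij}$ as the basis of $V^*$ dual to the $\Delta_{ij}$. A tensor lies in $(V^0)^{\otimes w}$ if and only if it is orthogonal to the ideal generated by the $n$ sums $\sum_{j\neq i}X_{ij}$. By Arnold \cite{Arn69}, the linear relations among the wedge products of the forms $\omega_{ij}=d\log(x_i-x_j)$ are spanned by antisymmetry and by
\[
\omega_{ij}\wedge\omega_{jk}+\omega_{jk}\wedge\omega_{ki}+\omega_{ki}\wedge\omega_{ij}=0.
\]
The orthogonal complement of these relations is spanned by the commutators (\ref{FormulaBraid}). So integrability means orthogonality to the ideal which they generate. Adjacency means orthogonality to the ideal generated by the products of crossing chords.
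\end{proof}

\subsection{The quiver of partitions}

Let $A(\cP_n)$ be the Yoneda algebra $\Ext^\bullet_E(E_0,E_0)$ of $E=E(\cP_n)$. We use two standard facts about a finite-dimensional Koszul algebra $E$, see \cite[\S\S2.3, 2.10, 2.11]{BGS96}. First, $E$ is quadratic, and its Yoneda algebra is generated over $E_0$ by $E_1^*$, the relations being the image of the map $E_2^*\to(E_1\otimes_{E_0}E_1)^*$ dual to multiplication. Second, the matrices of Hilbert series of the two algebras satisfy $h_A(s)\,h_E(-s)^{\mathrm T}=1$.

By Lemma \ref{LemmaHom}, $E_2$ has a basis formed by the $f_{\sigma\tau}$ with $d(\sigma,\tau)=2$ and the $y_be_\sigma$, where $b$ is a block of $\sigma$ not containing $n$. If $\rho$ is a neighbor of both $\sigma$ and $\tau$, evaluating at $1$ gives
\[
f_{\rho\tau}\circ f_{\sigma\rho}=
\begin{cases}
f_{\sigma\tau}&\text{if }\sigma\neq\tau,\\
(y_a+y_b)e_\sigma&\text{if $\sigma=\tau$ and $\rho$ merges the blocks $a,b$ of $\sigma$},\\
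2y_be_\sigma&\text{if $\sigma=\tau$ and $\rho$ splits the block $b$ of $\sigma$}.
\end{cases}
\]
Consider the quiver with vertex set $\cP_n$ and one arrow for every ordered pair of neighbors. We write a path as the list of its vertices and compose paths from left to right. Then $A(\cP_n)$ is the quotient of the path algebra by the relations
\begin{gather}
\sum_\rho(\sigma,\rho,\tau)=0\qquad\text{for }\sigma\neq\tau,\label{RelationOne}\\
\sum_{\substack{\rho\text{ merges }b\\ \text{with another block}}}(\sigma,\rho,\sigma)+2\sum_{\rho\text{ splits }b}(\sigma,\rho,\sigma)=0\qquad\text{for blocks $b\not\ni n$ of $\sigma$}.\label{RelationTwo}
\end{gather}
Here $\rho$ ranges over $\cP_n$. Reversal of paths preserves the relations, so the algebra is identified with its opposite. The presentation also shows that $A(\NC_n)$ is the quotient of $A(\Pi_n)$ by the span of the paths which visit a crossing partition.

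Let $A_\zero(\cP_n)\subseteq A(\cP_n)$ be the algebra of loops at $\zero$. We give a loop of length $2w$ the weight $t^w$, so that $t=s^2$. By Lemma \ref{LemmaHom},
\[
h_E(s)_{\sigma\tau}=s^{d(\sigma,\tau)}(1+s^2)^{|\sigma\vee\tau|-1}=\frac{s^{|\sigma|}\,Q^{|\sigma\vee\tau|}\,s^{|\tau|}}{1+t}.
\]
Therefore the Hilbert series of $A_\zero(\cP_n)$ is
\begin{equation}\label{FormulaCorner}
(1+t)\,t^{-n}\,(G^{-1})_{\zero\zero},\qquad\text{where }G=\bigl(Q^{|\sigma\vee\tau|}\bigr)_{\sigma,\tau\in\cP_n}.
\end{equation}

\subsection{Loops at the partition into singletons}

We work in $A(\Pi_n)$. Denote by $ij$ the partition whose only nontrivial block is $\{i,j\}$, and put $Y_{ij}=(\zero,ij,\zero)$. A path is \emph{ascending} if it starts at $\zero$ and merges two blocks at each step. Its reverse is \emph{descending}. The following computation parallels that of the quiver Shapovalov form in \cite{KV06}.

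\begin{lemma}\label{LemmaStraightening}
Let $\gamma$ be an ascending path to $\rho$, and let $\sigma<\rho$ be a neighbor of $\rho$. Then $\gamma\cdot(\rho,\sigma)$ is a linear combination of elements $Y_{ij}\gamma'$. Here $\gamma'$ is an ascending path to $\sigma$, and $i,j$ lie in one block of $\rho$ but in different blocks of $\sigma$.
\end{lemma}

\begin{proof}
We use induction on the length of $\gamma$. For length one this is the definition of $Y_{ij}$. Otherwise let $\nu,\kappa,\rho$ be the last three vertices of $\gamma$. The common neighbors of $\nu$ and $\rho$ are the partitions strictly between them. So (\ref{RelationOne}) for this pair reduces us to the case $\kappa\neq\sigma$.

The common neighbors of $\kappa$ and $\sigma$ are $\rho$ and possibly their meet $\mu=\kappa\wedge\sigma$. By (\ref{RelationOne}), the path $(\kappa,\rho,\sigma)$ is either zero or equal to $-(\kappa,\mu,\sigma)$. In the second case, apply the induction hypothesis to the part of $\gamma$ ending at $\kappa$ and to the arrow $(\kappa,\mu)$. The resulting pairs $i,j$ lie in one block of $\kappa$ but not of $\kappa\wedge\sigma$. Hence they lie in one block of $\rho$ but not of $\sigma$.
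\end{proof}

\begin{proposition}\label{PropositionCorner}
The map $X_{ij}\mapsto Y_{ij}$ defines isomorphisms
\[
T_n\cong A_\zero(\Pi_n)\qquad\text{and}\qquad B_n\cong A_\zero(\NC_n).
\]
\end{proposition}

\begin{proof}
We first check the relations. Relation (\ref{RelationTwo}) at $\sigma=\zero$ is (\ref{FormulaLinear}). Let $\pi$ have $n-2$ blocks, and let $\ell,\ell'$ range over the two or three partitions strictly between $\zero$ and $\pi$. Put $u_\ell=(\zero,\ell,\pi)$ and $v_\ell=(\pi,\ell,\zero)$. By (\ref{RelationOne}),
\begin{equation}\label{FormulaRankTwo}
\sum_\ell u_\ell=0,\qquad\sum_\ell v_\ell=0,\qquad u_\ell v_{\ell'}=-Y_\ell Y_{\ell'}\quad\text{for }\ell\neq\ell'.
\end{equation}
Hence $\sum_{\ell'\neq\ell}Y_\ell Y_{\ell'}=u_\ell v_\ell=\sum_{\ell'\neq\ell}Y_{\ell'}Y_\ell$. These are the relations (\ref{FormulaBraid}).

By Lemma \ref{LemmaStraightening} and induction on length, every path starting at $\zero$ is a linear combination of monomials in the $Y_{ij}$ followed by ascending paths. In particular, $T_n\to A_\zero(\Pi_n)$ is surjective. To see that it is injective, we compare Hilbert series. Sorting colorings of $\{1,\dots,n\}$ by their color classes gives
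\[
Q^{|\sigma\vee\tau|}=\sum_{\pi\geq\sigma,\tau}Q(Q-1)\cdots(Q-|\pi|+1).
\]
So for $\cP_n=\Pi_n$ we have $G=Z\Lambda Z^{\mathrm T}$, where $Z$ is the incidence matrix of the order relation and $\Lambda$ is diagonal. As $\zero$ is the smallest partition,
\[
(G^{-1})_{\zero\zero}=\Lambda_{\zero\zero}^{-1}=\frac1{Q(Q-1)\cdots(Q-n+1)}.
\]
Thus (\ref{FormulaCorner}) equals (\ref{FormulaKohno}), which proves the first isomorphism.

The kernel of $A_\zero(\Pi_n)\to A_\zero(\NC_n)$ is spanned by the loops which visit a crossing partition. By (\ref{FormulaRankTwo}), it contains $Y_{ij}Y_{kl}$ whenever $ij$ and $kl$ cross. It remains to show that any loop through a crossing partition $\pi$ lies in the ideal generated by these products.

Cut the loop at $\pi$. Straighten the first part as above, and straighten the second part in the reverse direction. This reduces us to an ascending path to $\pi$ followed by a descending path. Apply Lemma \ref{LemmaStraightening} at every descending step. We get a combination of monomials $Y_{i_1j_1}\cdots Y_{i_rj_r}$ whose chords form a spanning tree on each block of $\pi$.

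Two blocks of $\pi$ contain pairs of vertices which alternate around the polygon. The paths joining these pairs in the two trees must intersect, and they have no common vertex. So a chord of one tree crosses a chord of the other. Generators belonging to different blocks commute. We can therefore reorder the monomial, keeping the order within each block, so that these two generators become consecutive.
\end{proof}

\subsection{Proof of Theorem \ref{TheoremTutte}}

By Proposition \ref{PropositionCorner} and (\ref{FormulaCorner}), the Hilbert series of $B_n$ is $(1+t)t^{-n}(G_n^{-1})_{\zero\zero}$. In view of Lemma \ref{LemmaDual}, we need to show that passing to $B_n/(c)$ multiplies this series by $1-t$. This is the content of the next proposition.

\begin{proposition}\label{PropositionRegular}
For $n\geq3$, the central element $c$ is not a zero divisor in $B_n$.
\end{proposition}

\begin{proof}
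Let $E=E(\NC_n)$. For an $E$-module $M$ put
\[
\Phi^k(M)=\bigoplus_j\Ext^k(M,S_\zero\sh j),
\]
and call $j$ the internal degree. The Yoneda product makes $\Phi^\bullet(M)$ a module over $\Phi^\bullet(S_\zero)=B_n$. The long exact sequences for $\Phi^\bullet$ are $B_n$-linear and preserve the internal degree. We prove that $c$ acts injectively on $\Phi^k(S_\tau)$ for all $\tau\in\NC_n$. The argument is by induction on $n$ and, for fixed $n$, on $k$.

We use the notation of Lemma \ref{LemmaSequences}. No partition $\beta\sigma'$ equals $\zero$, so the resolution $P(\beta K_\bullet)$ shows that
\begin{equation}\label{FormulaVanishing}
\Phi^\bullet(N_\beta)=0.
\end{equation}
If $\tau=\beta\tau'$, then (\ref{SeqBeta}) gives $\Phi^k(S_\tau)\cong\bigoplus_\rho\Phi^{k-1}(S_\rho\sh1)$, and the claim follows by induction on $k$.

This settles $n=3$. Indeed, $\NC_3=\Pi_3$, and every $\tau\neq\zero$ has the form $\beta\tau'$, possibly after exchanging $1$ and $2$. For $\tau=\zero$ we have $B_3=\Q[c]$.

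Now let $n\geq4$. By Lemma \ref{LemmaInterval} we may assume that $\tau=\alpha\tau'$. Let $\alpha^*$ be the exact functor of restriction along $\alpha\colon E'\to E$, so that $(\alpha^*M)e_{\sigma'}=Me_{\alpha\sigma'}$. It sends $S_{\alpha\sigma'}$ to $S_{\sigma'}$ and the other simple modules to zero. Since $\alpha f_{\sigma'\rho'}=f_{\alpha\sigma',\alpha\rho'}$, the induced map of Yoneda algebras sends the arrow $(\alpha\sigma',\alpha\rho')$ to $(\sigma',\rho')$ and all other arrows to zero. On loops it is the map $B_n\to B_{n-1}$ which kills the generators with an index $i$ and keeps the others. In particular, it sends $c$ to $c$.

We have $\Hom_E(P(\alpha K_\bullet),M)=\Hom_{E'}(P'(K_\bullet),\alpha^*M)$, naturally in $M$. Therefore
\[
\Phi^\bullet(N_\alpha)\cong\Ext^\bullet_{E'}(S_{\tau'},S_\zero),
\]
with $B_n$ acting through $B_{n-1}$. By induction on $n$, the element $c$ acts injectively on this module.

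By (\ref{SeqI}) and (\ref{FormulaVanishing}), we have $\Phi^m(I)\cong\bigoplus_\rho\Phi^{m-1}(S_\rho\sh2)$ for all $m$. By Koszulity this space lies in internal degree $m+1$. By (\ref{SeqJ}), so does $\Phi^m(J)$. On the other hand, $\Phi^m(N_\alpha)$ and $\Phi^m(S_\tau)$ lie in internal degree $m$. Hence the long exact sequences of (\ref{SeqJ}) and (\ref{SeqAlpha}) break into short ones:
\begin{gather*}
0\lra\bigoplus_\rho\Phi^{m-1}(S_\rho\sh1)\lra\Phi^{m-1}(J)\lra\bigoplus_\rho\Phi^{m-2}(S_\rho\sh2)\lra0,\\
0\lra\Phi^{m-1}(J)\lra\Phi^m(S_\tau)\lra\Phi^m(N_\alpha)\lra0.
\end{gather*}
The first sequence and the induction on $k$ show that $c$ is injective on $\Phi^{k-1}(J)$. The second then shows that it is injective on $\Phi^k(S_\tau)$. Taking $\tau=\zero$, we obtain the proposition, and with it Theorem \ref{TheoremTutte}.
\end{proof}

\section{Inverting the matrix of chromatic joins}\label{SectionInverse}

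\subsection{Noncrossing matchings and Dyck paths}

Formula (\ref{FormulaDyck}) is an identity of rational functions. So we may take $t$ to be a small positive number, which makes $\delta$ large and real.

To $\sigma\in\NC_n$ attach a noncrossing matching $\tilde\sigma$ of $\{1,\dots,2n\}$ as follows. For each block $i_1<\dots<i_r$, join $2i_k$ to $2i_{k+1}-1$, with $k$ taken modulo $r$. This is a bijection onto the set of noncrossing matchings, and $\tilde\zero$ consists of the pairs $\{2i-1,2i\}$. By Euler's formula, gluing $\tilde\sigma$ to the mirror image of $\tilde\tau$ produces
\[
l(\sigma,\tau)=n+2|\sigma\vee\tau|-|\sigma|-|\tau|
\]
circles; compare \cite{CP08}. Let $\Gamma=(\delta^{\,l(\sigma,\tau)})$. Then $(G_n)_{\sigma\tau}=\delta^{|\sigma|+|\tau|-n}\,\Gamma_{\sigma\tau}$, and so
\begin{equation}\label{FormulaGram}
(G_n^{-1})_{\zero\zero}=\delta^{-n}(\Gamma^{-1})_{\zero\zero}.
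\end{equation}

We recall the path model of the Temperley--Lieb category, see \cite{GHJ89} and \cite{DGG97}. Let $W_n$ be the Euclidean space with an orthonormal basis formed by the Dyck paths $(h_0,\dots,h_{2n})$. Here $h_0=h_{2n}=0$, $h_j\geq0$, and $|h_j-h_{j-1}|=1$. For $1\leq j\leq2n-1$, define $U_j\colon W_{n-1}\to W_n$ by expanding the entry $h=h_{j-1}$:
\[
U_j(\dots,h,\dots)=\sqrt{\tfrac{[h+2]}{[h+1]}}\,(\dots,h,h+1,h,\dots)+\sqrt{\tfrac{[h]}{[h+1]}}\,(\dots,h,h-1,h,\dots).
\]
The second term is absent for $h=0$. We have $U_j^*U_j=\delta$ and $U_{j\pm1}^*U_j=1$, and operators acting at disjoint places commute after renumbering. These are the relations satisfied by insertion of an arc $\{j,j+1\}$ and by its mirror image, when a circle has the value $\delta$.

Every noncrossing matching is built from the empty one by inserting such arcs. Applying the corresponding operators to $1\in W_0$, we attach to $\tilde\sigma$ a vector $v_\sigma\in W_n$, and $\langle v_\sigma,v_\tau\rangle=\Gamma_{\sigma\tau}$. For large $\delta$ the matrix $\Gamma$ is invertible. Since $\dim W_n=|\NC_n|$, the $v_\sigma$ form a basis. The number $(\Gamma^{-1})_{\zero\zero}$ is the squared length of the vector dual to $v_\zero$. That vector is given by a product formula.

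\begin{lemma}\label{LemmaDualVector}
Put
\[
b_h=(-1)^{h-1}\frac{\bigl[\lceil h/2\rceil\bigr]^2}{\sqrt{[h][h+1]}},\qquad\varphi_n=\sum_D\Bigl(\prod_{h\geq1}b_h^{\,u_h(D)}\Bigr)D\in W_n.
\]
Then $\langle\varphi_n,v_\zero\rangle=1$, and $\langle\varphi_n,v_\sigma\rangle=0$ for $\sigma\neq\zero$.
\end{lemma}

\begin{proof}
Inserting a peak at height $h$ multiplies the coefficient of a path by $b_{h+1}$. Inserting a valley multiplies it by $b_h$. So the coefficient of a path in $U_j^*\varphi_n$ is its coefficient in $\varphi_{n-1}$ times
\[
\sqrt{\tfrac{[h+2]}{[h+1]}}\,b_{h+1}+\sqrt{\tfrac{[h]}{[h+1]}}\,b_h=(-1)^h\,\frac{\bigl[\lceil(h+1)/2\rceil\bigr]^2-\bigl[\lceil h/2\rceil\bigr]^2}{[h+1]},
\]
where $h=h_{j-1}$ and $b_0=0$. This vanishes for odd $h$. For $h=2k$ it equals $1$, because $[k+1]^2-[k]^2=[2k+1]$. Since $h\equiv j-1\pmod2$, we get
\[
U_j^*\varphi_n=\begin{cases}\varphi_{n-1}&\text{if $j$ is odd},\\0&\text{if $j$ is even}.\end{cases}
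\]
Now choose an arc $\{j,j+1\}$ of $\tilde\sigma$, and write $v_\sigma=U_jv_{\sigma'}$ by removing it. We have $\sigma=\zero$ if and only if $j$ is odd and $\sigma'=\zero$. The lemma follows by induction on $n$.
\end{proof}

\subsection{Proof of Theorem \ref{TheoremMain}}

By Theorem \ref{TheoremTutte}, formula (\ref{FormulaGram}), and Lemma \ref{LemmaDualVector},
\[
H_n(t)=(1-t^2)(t\delta)^{-n}\|\varphi_n\|^2=(1-t^2)\sum_D\prod_{h\geq1}\Bigl(\frac{b_h^2}{t\delta}\Bigr)^{u_h(D)}.
\]
Here we used that every path has $n$ upward steps. As $b_h^2/(t\delta)=a_h$, this is (\ref{FormulaDyck}). Cutting Dyck paths at their returns to height zero turns the generating function of these sums into the continued fraction, as in \cite{Fla80}.\qed

\subsection{Proof of Theorem \ref{TheoremGrowth}}

Write $\delta=2\cos\theta$. Then $[k]=\sin k\theta/\sin\theta$ and $t^{-1}=1+2\cos2\theta$. As a polynomial in $\delta$, the quantum integer $[k]$ has the simple roots $2\cos(\pi j/k)$, where $0<j<k$.

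Formula (\ref{FormulaDyck}) involves only $a_1,\dots,a_n$, and the power series $H_n$ is regular at $t=0$. So every finite pole of the rational function $H_n$ satisfies
\[
t^{-1}=1+2\cos\frac{2\pi j}{k}\qquad\text{for some }0<j<k\leq n+1.
\]
These numbers lie in the interval $[-1,\lambda_n]$, and $\lambda_n>1$ for $n\geq4$. Therefore $t=\lambda_n^{-1}$ is the only possible pole in the disc $|t|\leq\lambda_n^{-1}$.

At this point we may take $\theta=\pi/(n+1)$. The numbers $[1],\dots,[n]$ are then positive, and $[n+1]$ has a simple zero. So $a_1,\dots,a_{n-1}$ are finite and nonzero, while $a_n$ has a simple pole. Exactly one Dyck path with $2n$ steps reaches height $n$, and it contributes $a_1a_2\cdots a_n$. Thus $H_n$ has a simple pole at $\lambda_n^{-1}$. Expanding in partial fractions, we get $\dim\CA_w(n)\sim C_n\lambda_n^w$ with
\[
C_n=\lim_{t\to\lambda_n^{-1}}(1-\lambda_nt)(1-t^2)\,a_1a_2\cdots a_n\neq0.
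\]
Since dimensions are nonnegative, $C_n$ is positive.\qed

\end{document}
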